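# A short proof that the orientable noncommutative Gross–Neveu model is renormalizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vignes-Tourneret's theorem that the orientable Gross–Neveu model on the Moyal plane is renormalizable to all orders. The propagator is written as a superposition of left and right multiplications by plane waves. Each closed face then gives a delta function, so no oscillation has to be exploited. The theorem follows from Polchinski's equation, one rescaling and Taylor's formula. Part of the same argument renormalizes the Grosse–Wulkenhaar model.

## 1. Results and earlier work

On $\mathbb R^2$ let $\Theta=\begin{pmatrix}0&-\theta\\ \theta&0\end{pmatrix}$ with $\theta\ne0$. On $\mathbb R^4$ take two such blocks. Let $\star$ be the Moyal product, and write
$$\tilde x=2\Theta^{-1}x,\qquad x\wedge y=x\cdot\tilde y,\qquad \operatorname{Tr}(f_1\cdots f_k)=\int f_1\star\dots\star f_k .$$

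The Gross–Neveu fields $\psi,\bar\psi$ live on $\mathbb R^2$ and have two spin components and $n\ge1$ colours. As in [1], the gamma matrices are symmetric and anti-Hermitian, say $\gamma^0=i\sigma_1$ and $\gamma^1=i\sigma_3$. Put
$$\gamma_5=i\gamma^0\gamma^1,\qquad D=-i\partial+\Omega\tilde x,\qquad \beta=4\Omega/\theta .$$
Since $(\gamma\cdot D)^2=-D^2+\beta\gamma_5$, the propagator associated with $\gamma\cdot D+m$ is
$$C=\int_0^\infty (m-\gamma\cdot D)\,e^{-t(m^2+D^2-\beta\gamma_5)}\,dt .\tag{1}$$
The cutoff propagator $C^\epsilon$ retains $t\ge t(\epsilon)$, where $t(\ell)=\ell^2/(1-\ell^2)$ and $0<\epsilon\le1/4$.

The interaction is $V(\lambda)=\sum\lambda_{abcd}\operatorname{Tr}(\bar\psi_a\psi_b\bar\psi_c\psi_d)$, where $\lambda$ lies in the space $\mathcal Q$ of $O(2)\times O(n)$-invariant tensors. For $n=1$, this space is spanned by $\delta_{ab}\delta_{cd}$, $\delta_{ad}\delta_{bc}$ and $\delta_{ac}\delta_{bd}$. These are exactly the three orientable interactions of [1]. For $n>1$, spin and colour indices are paired independently.

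Schwinger functions are formal sums of Feynman graphs without vacuum components. Oscillatory amplitudes have their usual meaning: multiply each propagator kernel by $e^{-\tau|x+y|^2}$ and let $\tau\to0$.

**Theorem 1.** *Let $m,\Omega\in\mathbb R$, with $\Omega\ne\pm1$ and $(m,\Omega)\ne(0,0)$. There are $\epsilon$-dependent formal power series $\lambda^\epsilon=\lambda+O(\lambda^2)$, with values in $\mathcal Q$, and $z,\mu,\mu_5=O(\lambda)$, with the following property. For the propagator $C^\epsilon$ and the interaction*
$$V(\lambda^\epsilon)+\int\bar\psi\,(z\,\gamma\cdot D+\mu+\mu_5\gamma_5)\,\psi,\tag{2}$$
*every Schwinger function converges in $\mathcal S'$ as $\epsilon\to0$, at every order in $\lambda$. If $m=0$, then $\mu=\mu_5=0$.*

This covers the whole range $0\le\Omega<1$ of [1]. The point $m=\Omega=0$ is also excluded from the propagator bound of [1], for infrared reasons. Our proof applies there too if (1) is restricted to $t\le1$.

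We also prove the other renormalizability theorem of [1].

**Theorem 2.** *Let $\Omega>0$ and $m\ge0$. Consider the scalar field on $\mathbb R^4$ with interaction $\lambda\operatorname{Tr}\phi^4$ and propagator $\int_{t(\epsilon)}^\infty e^{-tH}dt$, where $H=-\Delta+\Omega^2\tilde x^2+m^2$. The same convergence holds with counterterms $\operatorname{Tr}\phi^4$, $\int\phi^2$, $\int|\partial\phi|^2$ and $\int\tilde x^2\phi^2$.*

**Earlier proofs.** Theorem 1 is due to Vignes-Tourneret [1, 2], whose proof is the only one I know. It has four stages:

1. compute the phase of a general graph by Filk moves;
2. turn that phase into decay by changes of variables and integrations by parts;
3. run a multiscale analysis, with separate arguments for nonplanar graphs, broken faces and "critical" subgraphs;
4. identify the counterterms by Fierz identities and a case analysis of gamma matrices.

This proves finiteness of the effective series. The passage to the renormalized series is referred to the classification of forests. Rivasseau and Tanasa [3] later sharpened the power counting for this class of models, using a parametric representation.

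Theorem 2 is due to Grosse and Wulkenhaar [4], who used flow equations in the matrix basis. Their proof was simplified in [5], and then in position space by Gurau, Magnen, Rivasseau and Vignes-Tourneret [6], again with Filk moves and multiscale analysis. These proofs and the dimensional one are surveyed in [7].

**What is new.** The proof below needs no formula for the phases, no integration by parts, no spanning trees or forests, no classification by genus and no Fierz identities. It gives convergence of the renormalized Schwinger functions directly. It also shows that the two counterterms $\bar\psi\gamma\cdot\partial\psi$ and $\bar\psi\gamma\cdot\tilde x\psi$ of [1] are needed only in the combination $\bar\psi\gamma\cdot D\psi$. Thus $\Omega$ is not renormalized in the Gross–Neveu model.

**Borrowed ideas.** The inductive scheme is that of Polchinski [8] and of Keller, Kopper and Salmhofer [9]. Products of traces with inserted plane waves occur in physics as open Wilson lines and multi-trace effective actions [10, 11]. The two-colouring of faces appears in [12]. The reduction of a double trace to a single trace in §6 is modelled on large-$N$ matrix models [13]. No estimate is imported from any of these papers.

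## 2. Feynman rules

Let $W(a)(x)=e^{ix\wedge a}$. In both dimensions, the definition of $\star$ gives
$$W(a)\star W(b)=e^{ia\wedge b}W(a+b),\qquad \operatorname{Tr}W(a)=\text{const}\cdot\delta(a).\tag{3}$$
It also shows that the operator $f\mapsto W(a)\star f\star W(b)$ has integral kernel
$$\delta(y-x-a+b)\,e^{\frac i2(x+y)\wedge(a+b)}.\tag{4}$$
Up to fermionic signs, contracting $\psi$ with $\bar\psi$ through this operator gives
$$\begin{aligned}\operatorname{Tr}(X\psi)\operatorname{Tr}(\bar\psi Y)&\ \longrightarrow\ \operatorname{Tr}(XW(a)YW(b)),\\ \operatorname{Tr}(X\psi Y\bar\psi)&\ \longrightarrow\ \text{const}\cdot\operatorname{Tr}(XW(a))\operatorname{Tr}(W(b)Y).\end{aligned}\tag{5}$$
The first rule follows from $\operatorname{Tr}(fg)=\int fg$. For the second, expand the identity operator in plane waves and integrate $e^{ipx}\star Z\star e^{-ipx}=Z(x+\Theta p)$ over $p$.

Until §7 we consider the Gross–Neveu model. By (4),
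$$e^{iu\cdot D}f=L(u)\star f\star R(u),\qquad L(u)=W\big(\tfrac{1-\Omega}2u\big),\quad R(u)=W\big(-\tfrac{1+\Omega}2u\big).$$
Both $\operatorname{Tr}L(u)$ and $\operatorname{Tr}R(u)$ are multiples of $\delta(u)$, because $\Omega\ne\pm1$.

### The propagator

The heat kernel in a constant magnetic field is
$$e^{-tD^2}=\int h_t(u)\,e^{iu\cdot D}du,\qquad h_t(u)=\frac{\beta}{4\pi\sinh\beta t}\,e^{-\frac\beta4\coth(\beta t)|u|^2},$$
with the obvious limit at $\beta=0$. Applying $D_\mu$ on the left replaces $h_t$ by $(i\partial_\mu-\Omega\tilde u_\mu)h_t$. Also $\Omega\,\gamma\cdot\tilde u=-\frac{i\beta}2(\gamma\cdot u)\gamma_5$. Hence the integrand of (1) is $\int c_t(u)e^{iu\cdot D}du$, where
$$c_t(u)=e^{-tm^2}h_t(u)\Big(\frac{i\beta\,\gamma\cdot u}{2\sinh\beta t}+m\,e^{\beta t\gamma_5}\Big).\tag{6}$$
Substituting $t=t(\ell)$ gives
$$C^\epsilon=\int_\epsilon^1\dot C_\ell\,\frac{d\ell}\ell,\qquad \dot C_\ell=\int\dot c_\ell(u)\,e^{iu\cdot D}du,\qquad \dot c_\ell(u)=\ell^{-1}g_\ell(u/\ell),\tag{7}$$
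with $g_\ell(v)=2\ell\,t(1+t)\,c_t(\ell v)$.

The family $(g_\ell)_{0<\ell<1}$ is bounded in Schwartz space, and the contribution of the second term of (6) is $O(\ell)$ there. For bounded $t$ this is read off from (6). As $t\to\infty$, every Schwartz seminorm of $c_t$ decays exponentially, since $(m,\beta)\ne(0,0)$.

### Graphs

Besides the vertices in (2), we will temporarily use the auxiliary vertex
$$U_\eta=\sum\nu_{abcd}\int_{\mathbb R^2}e^{-|k|^2/\eta}\,\operatorname{Tr}(\bar\psi_aL(k)\psi_b)\operatorname{Tr}(\bar\psi_cL(-k)\psi_d)\,dk.\tag{8}$$
In every trace the fields $\bar\psi$ and $\psi$ alternate. Under (5), a corner following $\bar\psi$ receives only $L$'s, and a corner following $\psi$ receives only $R$'s. This is where orientability enters.

Contract all lines of a graph $G$ by (5). The resulting traces are its *faces*. A face is *closed* if it contains no external field. Define a directed graph $G^*$ as follows.

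- It has one node for each closed face, and a single node for all the other faces together.
- Each line $l$ gives an edge, carrying $u_l$, from the face containing $R(u_l)$ to the face containing $L(u_l)$.
- Each auxiliary vertex $w$ gives an edge, carrying $k_w$, from the face containing $L(-k_w)$ to the face containing $L(k_w)$.

Going around the vertices of $G$ shows that $G^*$ is connected exactly when every component of $G$ has an external leg. Let $Z(G)$ be the space of *circulations* on $G^*$, that is, the families $(u,k)$ with zero net flow at each node.

**Lemma 1.** *Let $G$ be connected, with external legs smeared by Schwartz functions. Let each line carry an operator $\int c(u)e^{iu\cdot D}du$ with $c$ Schwartz. Then the amplitude has the form*
$$\int_{Z(G)}\Phi(u,k)\prod_w e^{-|k_w|^2/\eta},$$
*where $\Phi$ is independent of $\eta$, rapidly decreasing in $u$ and polynomially bounded in $k$. The lines may be contracted in any order.*

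*Proof.* The damping factor $e^{-\tau|x+y|^2}$ is an average of $e^{i(x+y)\wedge v}$ over a Gaussian $v$ that concentrates at $0$ as $\tau\to0$. By (4), it adds $v$ to both $a$ and $b$. Absorb each derivative $D_\mu$ into the adjacent leg or line. In a line it replaces $c$ by $(i\partial_\mu-\Omega\tilde u_\mu+\tilde v_\mu)c$.

Now apply (5) and (3). A closed face contains only $L$'s or only $R$'s. It therefore gives a phase times the delta function of the net flow at its node, shifted by a linear function of the $v$'s.

In a connected graph, the net flows at all nodes but one are linearly independent. So the $(u,k)$-integral converges absolutely, and is continuous and polynomially bounded in the $v$'s. Removing the dampings, in any order, evaluates it at $v=0$. ∎

## 3. The flow of kernels

Let $V_\ell$ be the effective interaction: the generating functional of connected amputated graphs with propagator $\int_\epsilon^\ell\dot C_s\,ds/s$. Thus $V_\epsilon$ is the bare interaction. Differentiating one line at a time gives Polchinski's equation. It says that $\ell\partial_\ell V_\ell$ is the signed sum of all single contractions by $\dot C_\ell$, either within $V_\ell$ or between two copies of $V_\ell$. Terms without fields are dropped.

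A *shape* is a list $\sigma=(N_1,\dots,N_B)$ of positive even integers, with sum $N$. For $\xi\in(\mathbb R^2)^N$ put
$$O_\sigma(\xi)=\prod_{b=1}^B\operatorname{Tr}\big(\bar\psi L(\xi_{b,1})\,\psi R(\xi_{b,2})\cdots\bar\psi L(\xi_{b,N_b-1})\,\psi R(\xi_{b,N_b})\big).$$
The *charge* of the $b$-th trace is $\xi_{b,1}-\xi_{b,2}+\dots-\xi_{b,N_b}$.

Let $Q_B=\{q\in(\mathbb R^2)^B:\sum q_b=0\}$, with measure $dq=dq_1\cdots dq_{B-1}$. For $B=1$ this is a point of mass one. Let $E(q)$ be the affine space of those $\xi$ whose charges are $q$.

A *kernel* of shape $\sigma$ assigns measurably to **every** $q\in Q_B$ a distribution $K(q)$ on $E(q)$, with one spin and colour index for each field. It *represents* the functional
$$\int_{Q_B}K(q)[O_\sigma]\,dq .\tag{9}$$
All our kernels will have finite norms (11).

By (3) and (5), a contraction through $e^{iu\cdot D}$ turns monomials $O_\sigma$ into a constant times $e^{i\chi(\xi,u)}O_{\sigma'}(\Xi(\xi,u))$. Here $\Xi$ is a linear map made of sums of the variables, and $\chi$ is a real linear combination of their wedge products. We need nothing more about them. For a test function $f$ of the new variables put
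$$f^\sharp(\xi,u)=\dot c_\ell(u)\,e^{i\chi(\xi,u)}f(\Xi(\xi,u)).$$
Suppressing constants, signs and index sums, there are three operations.

**(J) Join traces from two kernels.** The charges of the two traces add. The new charge vector $q$ determines both old ones, $q^1$ and $q^2$. The new kernel is
$$f\mapsto\int\big(K_1(q^1)\otimes K_2(q^2)\big)[f^\sharp(\cdot,u)]\,du .$$

**(M) Merge two traces of one kernel.** Again the charges add. The new kernel is
$$f\mapsto\iint K(\dots,k,q_b-k,\dots)[f^\sharp(\cdot,u)]\,du\,dk .$$

**(S) Split a trace.** The new charges $q',q''$ add up to the old one, and $q'=u+a(\xi)$ with $a$ linear. We use $q'$ as a variable in place of $u$. The new kernel is
$$f\mapsto K(\dots,q'+q'',\dots)\big[\xi\mapsto f^\sharp(\xi,q'-a(\xi))\big].$$
A new trace without fields is a multiple of the delta function of its charge. In that case we delete the trace and set its charge to zero.

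Let $F_\ell$ be the sum of all these terms, formed from a family $K_\ell$ of kernels of all shapes. We study the equation
$$\ell\partial_\ell K_\ell=F_\ell .\tag{10}$$
Kernels are formal series in $\lambda$ without constant term. At order $j$ only shapes with $N\le2j+2$ occur. The component of $F$ of order $j$ with $N$ fields involves only lower orders of $K$, and order $j$ with $N+2$ fields. **All inductions go upward in $j$ and, for fixed $j$, downward in $N$.**

In particular, $K_\epsilon$ determines the solution of (10). If $K_\epsilon$ is weakly continuous in $q$ and represents $V_\epsilon$, then by induction $K_\ell$ is weakly continuous in $q$ and represents $V_\ell$. Continuity is used where (S) sets a charge to zero.

Equation (10) also makes sense for discontinuous kernels. We will use this to subtract the shape $(2,2)$ at $q=0$ only, which is the one place where it diverges. Section 6 shows that this subtraction is equivalent to a mass counterterm.

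### Symmetry

For $A\in O(2)$, define $\hat A\in O(2)$ by $A(\gamma\cdot u)A^{-1}=\gamma\cdot\hat Au$. Then
$$A\gamma_5A^{-1}=(\det A)\gamma_5,\qquad \hat Au\wedge\hat Av=(\det A)\,u\wedge v .$$
Let $A$ act on kernels and on $g_\ell$, by $A$ on every spin index and by $\hat A$ on every vector variable. Acting on $F$ amounts to acting on its inputs $K$ and $g_\ell$, and multiplying $\chi$ by $\det A$.

By (6), $g_\ell$ is invariant under $SO(2)\times O(n)$, so $F$ preserves this invariance. Let $\Pi$ be the action of the reflection $\operatorname{diag}(1,-1)$. It fixes the first term of (6), so $(1-\Pi)g_\ell=O(\ell)$ in Schwartz space.

## 4. Two estimates

Give a shape the *degree* $d=N/2-2$. Define
$$|K(q)|_{\ell;r,p}=\ell^{-d}\sup\Big\{|K(q)[f]|\ :\ |\partial^\alpha f(\xi)|\le\ell^{-|\alpha|}(1+|\xi|/\ell)^p\ \text{ for }|\alpha|\le r\Big\},\tag{11}$$
where $f$ is smooth on $E(q)$ and derivatives are taken along $E(q)$. Since $|q|\le C|\xi|$ on $E(q)$, decay in $q$ is built in:
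$$|K(q)|_{\ell;r,p}\le C_{p'}(1+|q|/\ell)^{-p'}|K(q)|_{\ell;r,p+p'}.\tag{12}$$

We abbreviate the norm to $|K(q)|_\ell$. In an inequality between norms, $r$ on the left is chosen large enough in terms of the $r$'s on the right. Likewise $p$ on the right is chosen large enough in terms of $r$ and $p$ on the left. Constants never depend on $\epsilon$, $q$ or the scales.

For a fixed order and shape, write $K\prec w$ if there is an $r$ such that, for every $p$ and some $C=C(p)$,
$$|K_\ell(q)|_{\ell;r,p}\le C\,|\log\epsilon|^C\,w\qquad\text{for all }\epsilon,\ q\text{ and }\ell\in[\epsilon,1].$$

Put $q_I=\sum_{b\in I}q_b$ for $I\subset\{1,\dots,B\}$, and
$$\rho_\ell(q)=\min\big(\{\ell\}\cup\{|q_I|:q_I\ne0\}\big).$$
Let $K$ and $K'$ belong to cutoffs $\epsilon$ and $\epsilon'\in[\epsilon/2,\epsilon]$. We will prove three bounds, the last uniformly in $\epsilon'$:
$$\text{(a)}\ \ K\prec1,\qquad \text{(b)}\ \ (1-\Pi)K\prec\ell,\qquad \text{(c)}\ \ K-K'\prec(\epsilon/\rho_\ell)^\delta\ \text{ for some }\delta\in(0,1].$$

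**Lemma 2 (power counting).** *If the kernels entering a component of $F$ satisfy (a), (b) and (c), so does that component.*

*Proof.* Rescale $\xi,u,q,k$ by $\ell$. In $f^\sharp$ the factor $\dot c_\ell$ becomes $\ell^{-1}g_\ell$. The phase becomes $e^{i\ell^2\chi}$, whose derivatives are polynomially bounded uniformly in $\ell\le1$. So $\ell f^\sharp$ has polynomially bounded $\xi$-derivatives and decreases rapidly in $u$, uniformly over the test functions $f$ in (11).

Each integration over $u$ or $k$ supplies $\ell^2$. If $d$ is the degree of the new shape, the total powers of $\ell$ are
$$\text{(J)}\ \ d_1+d_2-1+2=d,\qquad \text{(S)}\ \ (d+1)-1=d,\qquad \text{(M)}\ \ (d+1)-1+4=d+4 .$$
The norms of the three new kernels are therefore at most a constant times
$$|K_1(q^1)|_\ell\,|K_2(q^2)|_\ell,\qquad |K(\dots,q'+q'',\dots)|_\ell,\qquad \int|K(\dots,k,q_b-k,\dots)|_\ell\,\frac{dk}{\ell^2}.\tag{13}$$
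By (12), we may insert $(1+|k|/\ell)^{-3}$ in the last integral. This proves (a).

For (b), telescope $F-\Pi F$. Each term contains one of the factors $(1-\Pi)K$, $(1-\Pi)g_\ell$ or $e^{i\ell^2\chi}-e^{-i\ell^2\chi}$. Each of these gains a factor $\ell$ in the estimate just made.

For (c), telescope $F-F'$, so that each term contains one factor $K-K'$. Use the smallest $\delta$ among the inputs; by (a), lowering $\delta$ preserves (c).

In (J) and (S), every partial sum of old charges is, up to sign, a partial sum of new charges. For (J), pass to the complementary subset if the subset contains the joined trace. Thus $\rho_\ell(\text{old})\ge\rho_\ell(q)$.

In (M), the only additional partial sums have the form $\pm(k-k_0)$, with $k_0$ depending on $q$. They are harmless because, uniformly in $k_0$,
$$\int_{\mathbb R^2}(1+|k|/\ell)^{-3}\,|k-k_0|^{-\delta}\,\frac{dk}{\ell^2}\le C\ell^{-\delta}.\qquad∎$$

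The shapes with $d\le0$ are $(2)$, $(4)$ and $(2,2)$. For these shapes, at $q=0$, define
$$(\mathcal TK)(0)[f]=K(0)[\text{Taylor polynomial of }f\text{ at }0\text{ of degree }-d].$$
In all other cases put $(\mathcal TK)(q)=0$. Write $\mathcal T=\mathcal T_0+\mathcal T_-$, where $\mathcal T_0$ keeps the Taylor terms of degree exactly $-d$. Thus $\mathcal T_-$ is the constant Taylor term in shape $(2)$, which is the mass term. These operators commute with $O(2)\times O(n)$.

**Lemma 3 (change of scale).** *For every kernel and every $q$,*
$$\begin{aligned}|\mathcal T_0K(q)|_\ell&\le C\,|K(q)|_s&&\text{for all }s,\ell,\\ |\mathcal T_-K(q)|_\ell&\le C\,(\ell/s)\,|K(q)|_s&&\text{for }s\ge\ell,\\ |(1-\mathcal T)K(q)|_\ell&\le C\,(\rho_s/\rho_\ell)\,|K(q)|_s&&\text{for }s\le\ell .\end{aligned}$$

*Proof.* A moment of degree $i$ of $K(0)$ is at most $Cs^{d+i}|K(0)|_s$. The corresponding Taylor term has norm at most $C(\ell/s)^{-d-i}|K(0)|_s$ at scale $\ell$. This gives the first two bounds.

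Now let $s\le\ell$. Then $\rho_s/\rho_\ell=\min(1,s/\rho_\ell)\ge s/\ell$. A test function in (11) at scale $\ell$ is also one at scale $s$, so
$$|K(q)|_\ell\le(s/\ell)^d\,|K(q)|_s .$$
This settles $d\ge1$. For shape $(2,2)$ at $q\ne0$, we have $d=0$, and (12) supplies the factor $(1+|q|/s)^{-1}\le\min(1,s/\rho_\ell)$.

In the remaining cases, let $f$ be a test function at scale $\ell$, with at least $1-d$ derivatives controlled. Let $f_1$ be its Taylor remainder. Then
$$|\partial^\alpha f_1(\xi)|\le C\,(s/\ell)^{1-d}\,s^{-|\alpha|}(1+|\xi|/s)^{p+1-d}.$$
For $|\alpha|\le-d$ this is Taylor's formula. For larger $|\alpha|$ it holds because $\partial^\alpha f_1=\partial^\alpha f$. Hence $\ell^{-d}|K(0)[f_1]|\le C(s/\ell)|K(0)|_s$. ∎

## 5. The induction

Define the local part by $\mathcal L=\mathcal T_-+\frac12(1+\Pi)\mathcal T_0$, so that
$$1-\mathcal L=(1-\mathcal T)+\tfrac12\mathcal T_0(1-\Pi).\tag{14}$$
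Regard $\lambda$ as the kernel $f\mapsto\lambda f(0)$ of shape $(4)$. Define $K$ recursively by
$$K_\ell=\lambda+\int_\epsilon^\ell(1-\mathcal L)F_s\,\frac{ds}s-\int_\ell^1\mathcal LF_s\,\frac{ds}s .\tag{15}$$
It solves (10) and is invariant under $SO(2)\times O(n)$.

**Proposition 4.** *Every component of $K$ satisfies (a), (b) and (c).*

*Proof.* By induction and Lemma 2, the corresponding component of $F$ satisfies them. Since $\int_\epsilon^1ds/s=|\log\epsilon|$, it suffices to bound the integrands of (15) at scale $\ell$. We do so with Lemma 3, omitting constants and logarithms.

**(a)** Both integrands are bounded by $|F_s(q)|_s$, hence by $1$.

**(b)** Apply $1-\Pi$ to (15). It annihilates $\lambda$. The first integrand is bounded by $s\le\ell$. In the second only $\mathcal T_-(1-\Pi)F_s$ survives, and it is bounded by $(\ell/s)\,s=\ell$.

**(c)** Put $x=\epsilon/\rho_\ell(q)$, so that $x\ge\epsilon$. By (a), we may assume $x\le1$. Subtract the two copies of (15) and use (14). There are four terms.

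1. The term $(1-\mathcal T)(F_s-F'_s)$, for $\epsilon\le s\le\ell$, is bounded by $(\rho_s/\rho_\ell)(\epsilon/\rho_s)^\delta\le x^\delta$.
2. The term $\mathcal L(F_s-F'_s)$, for $s\ge\ell$, occurs only at $q=0$. It is bounded by $(\epsilon/s)^\delta\le x^\delta$.
3. The term $\mathcal T_0(1-\Pi)(F_s-F'_s)$, for $\epsilon\le s\le\ell$, also occurs only at $q=0$. By (b) and (c) for $F$, it is bounded by $\min(s,(\epsilon/s)^\delta)\le\epsilon^{\delta/2}$.
4. The term $(1-\mathcal L)F'_s$, for $\epsilon'\le s\le\epsilon$, is bounded by $\rho_s/\rho_\ell+s\le2x$, by (a) and (b) for $F'$.

So (c) holds with exponent $\delta/2$. ∎

Substitute Schwartz functions for the fields in (9). Then $O_\sigma(\xi)$ is smooth in $\xi$, and its derivatives are polynomially bounded in terms of Schwartz seminorms of those functions.

Each $q_I$ is either identically zero on $Q_B$ or a linear map onto $\mathbb R^2$. Hence $(1+|q|)^{-2B}\rho_1(q)^{-\delta}$ is integrable on $Q_B$. By (c) and (12), at each order the functionals represented by $K_1$ and $K'_1$ differ by $O(\epsilon^\delta|\log\epsilon|^C)$. This is summable over $\epsilon=2^{-i}$, and $\epsilon'\in[\epsilon/2,\epsilon]$ was arbitrary. We obtain:

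**Corollary 5.** *At every order, the functional represented by $K_1$ converges as $\epsilon\to0$, uniformly on bounded sets of Schwartz functions.*

## 6. The counterterms

It remains to show that $K_1$ represents the effective interaction of a bare interaction of the form (2). By (15),
$$K_\epsilon=\lambda-\int_\epsilon^1\mathcal LF_s\,\frac{ds}s .$$
This has four parts.

- **Shape $(4)$.** This is a point mass with an $O(2)\times O(n)$-invariant coefficient, so it represents some $V(\lambda^\epsilon)$. At first order $F$ has only two fields, so $\lambda^\epsilon=\lambda+O(\lambda^2)$.
- **Shape $(2)$, constant Taylor term.** Here $\xi=(u,u)$ and $O_{(2)}=\int\bar\psi\,e^{iu\cdot D}\psi$. The coefficient commutes with $SO(2)\times O(n)$, so it is a combination of $1$ and $\gamma_5$.
- **Shape $(2)$, linear Taylor term.** This represents $\int\bar\psi Z^\mu D_\mu\psi$, where $u\mapsto Z^\mu u_\mu$ is $O(2)\times O(n)$-equivariant. Under $O(2)$, the spin matrices split into three inequivalent irreducible representations: $\mathbb C1$, $\mathbb C\gamma_5$ and $\operatorname{span}(\gamma^0,\gamma^1)$. Schur's lemma gives $Z^\mu=z\gamma^\mu$.
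- **Shape $(2,2)$.** This is $f\mapsto\nu f(0)$ at $q=0$, for an invariant tensor $\nu=O(\lambda^2)$. It vanishes at $q\ne0$.

The first three parts represent an interaction $V^\circ$ of the form (2).

**Lemma 6.** *For fixed $\epsilon$, there is a formal series $\mathfrak m$ with coefficients in $\operatorname{span}(1,\gamma_5)$ such that $K_1$ represents the effective interaction $V_1$ of $V^\circ+\int\bar\psi\,\mathfrak m\,\psi$.*

*Proof.* Consider the bare interaction $V^\circ+U_\eta$, with $U_\eta$ as in (8). We compute the limit of its effective interaction as $\eta\to0$ in two ways.

*By kernels.* At $q=(k,-k)$, the kernel of $U_\eta$ is
$$f\mapsto e^{-|k|^2/\eta}\,\nu f(k,0,-k,0).$$
It is weakly continuous in $q$. Hence the solution $K^\eta$ of (10) that starts from $V^\circ+U_\eta$ represents the effective interaction.

As $\eta\to0$, we have $K^\eta_\epsilon(q)\to K_\epsilon(q)$ in norm for every $q$, with norms bounded uniformly in $q$ and $\eta\le1$. By induction, (13) and dominated convergence, the same holds at every $\ell$. By (12), the effective interaction at $\ell=1$ tends to the functional represented by $K_1$.

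*By graphs.* Suppose that the edge of an auxiliary vertex $w$ lies on a cycle of $G^*$. Then $k_w\ne0$ almost everywhere on $Z(G)$. By Lemma 1 and dominated convergence, the amplitude tends to zero.

In the surviving graphs, every such edge is therefore a bridge of $G^*$. This means that separating the two traces of any auxiliary vertex detaches a branch with no external legs. Such a graph consists, in a unique way, of a core that carries all the legs, with branches attached to it through auxiliary vertices.

Contract the lines of a branch first. All its faces are closed, and their conservation laws add up to $k=0$. So the branch gives $\delta(k)$ times a constant matrix, which is finite because $\epsilon>0$. It does not depend on $\eta$, since every circulation vanishes on every bridge. The attaching vertex thus becomes a mass vertex in the core.

Let $\mathfrak m$ be the sum of these mass vertices over all branches and both choices of the attaching trace, with their Wick signs and weights. There are finitely many terms at each order. Branches at different attachment points are chosen independently, so the surviving graphs sum to the graphs of $V^\circ+\int\bar\psi\,\mathfrak m\,\psi$. This is the usual resummation of tadpoles. Finally, $\mathfrak m$ is invariant under $SO(2)\times O(n)$, so it lies in $\operatorname{span}(1,\gamma_5)$. ∎

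**Proof of Theorem 1.** Take $V^\circ+\int\bar\psi\,\mathfrak m\,\psi$ as the interaction (2). Apart from the free propagator, the connected Schwinger functions are the coefficients of $V_1$, evaluated on test functions to which $C^\epsilon$ or its transpose has been applied. By (7), $C^\epsilon f\to Cf$ in Schwartz space, and likewise for the transpose. Corollary 5 and Lemma 6 now give convergence. The other Schwinger functions are finite sums of products of connected ones.

Now let $m=0$. Then $g_\ell$ is odd, while every phase $\chi$ is even. By induction in (15), the reversal $(q,\xi)\mapsto(-q,-\xi)$ multiplies a kernel with $N$ fields by $(-1)^{N/2}$. Hence $\mathcal T_-F=0$, and $V^\circ$ has no mass term.

A branch with $a$ four-field vertices and $b$ derivative vertices, not counting the attaching vertex, then has $2a+b+1$ lines. When all integration variables are reversed, each line and each derivative changes sign. The total sign is $-1$, so the branch vanishes. Thus $\mathfrak m=0$ and $\mu=\mu_5=0$. ∎

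## 7. Proof of Theorem 2

The scalar model needs no charges, no reflection and no auxiliary vertex. Put $\omega=2\Omega/|\theta|$. Mehler's formula reads
$$e^{-tH}(x,y)=\frac{\omega^2e^{-tm^2}}{(2\pi\sinh2\omega t)^2}\exp\Big(-\frac\omega4\coth(\omega t)|x-y|^2-\frac\omega4\tanh(\omega t)|x+y|^2\Big).$$
The cutoff propagator is therefore a Schwartz kernel, and no damping is needed. Take the Fourier transform in $x+y$ and use (4). This gives $e^{-tH}f=\iint c_t(a,b)\,W(a)\star f\star W(b)\,da\,db$, with
$$c_t(a,b)=\text{const}\cdot\frac{e^{-tm^2}}{\sinh^4\omega t}\exp\Big(-\frac\omega4\coth(\omega t)\big(|a-b|^2+\Omega^{-2}|a+b|^2\big)\Big).$$
So the analogue of (7) is $\dot c_\ell(a,b)=\ell^{-6}g_\ell(a/\ell,b/\ell)$, with $g_\ell$ bounded in $\mathcal S(\mathbb R^8)$.

A shape is now any list of positive integers with even sum $N$. Its monomial is
$$O_\sigma(\xi)=\prod_{i=1}^B\operatorname{Tr}\big(\phi W(\xi_{i,1})\cdots\phi W(\xi_{i,N_i})\big).$$
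A kernel is a single distribution on $(\mathbb R^4)^N$. Use the norm (11) with
$$d=N+4B-8,\qquad \rho_\ell=\ell .$$

**Power counting.** A contraction applies (5) and integrates against $\dot c_\ell(a,b)\,da\,db$. After rescaling, this integration supplies $\ell^{-6+8}=\ell^2$. For the moment, include traces without fields in the count $B$. The total powers of $\ell$ are then
$$\text{(J)}\ \ d_1+d_2+2=d,\qquad \text{(S)}\ \ (d-2)+2=d,\qquad \text{(M)}\ \ (d+6)+2=d+8 .$$
By (3), a trace without fields is a delta function that fixes $a$ or $b$. Two such traces arise together only in a split, where one fixes $a$ and the other fixes $b$. Each costs $\ell^{-4}$, and deleting it lowers $d$ by exactly $4$.

The rescaling argument of Lemma 2 therefore bounds each new norm by a constant times the old norm, or the product of the two old norms. So (a) and (c) pass from $K$ to $F$.

**Induction.** The shapes with $d\le0$ are $(2)$, with $d=-2$, and $(4)$, with $d=0$. Lemma 3 holds with the same proof. Define $K$ by (15) with $\mathcal L=\mathcal T$. The proofs of (a) and (c) in Proposition 4 apply with $\delta=1$. Bound (b) is not needed, since the second term of (14) is absent. Convergence of the Schwinger functions follows as before.

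**Counterterms.** The bare kernel of shape $(4)$ represents a multiple of $\operatorname{Tr}\phi^4$. In shape $(2)$, the moments of degree at most two multiply the Taylor coefficients of $\operatorname{Tr}(\phi W(\xi_1)\phi W(\xi_2))$, where $W(\xi)=e^{-i\xi\cdot\tilde x}$.

All kernels are invariant under the group $U(2)\subset O(4)$ that preserves $\Theta$. This group contains $-1$ and acts transitively on the unit sphere. The moment of degree zero gives $\int\phi^2$, and the first moments vanish. The second moments multiply
$$\int\phi\star(\tilde x_\mu\tilde x_\nu)\star\phi\qquad\text{and}\qquad\int\phi\star\tilde x_\mu\star\phi\star\tilde x_\nu .$$
Both expressions are symmetric in $\mu,\nu$, and a symmetric $U(2)$-invariant tensor is a multiple of $\delta^{\mu\nu}$. Now
$$\tilde x_\mu\star\phi=\tilde x_\mu\phi+i\partial_\mu\phi,\qquad \phi\star\tilde x_\mu=\tilde x_\mu\phi-i\partial_\mu\phi .$$
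Contracted with $\delta^{\mu\nu}$, the two expressions therefore equal $\int(\tilde x^2\phi^2\pm|\partial\phi|^2)$. These are the stated counterterms. ∎
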